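\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\bR{{\mathbf R}}
\def\bT{{\mathbf T}}
\def\cM{{\mathcal M}}
\def\eps{\varepsilon}
\def\tS{\widetilde\Sigma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Free entropy inequalities on the circle]
{Free entropy inequalities on the circle derived from
integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiai, Petz and Ueda obtained a free logarithmic Sobolev inequality for
measures on $\bT$ from special unitary random matrices, and Popescu later
derived it from mass transportation. We give a short proof, with the same
hypothesis and the same constant, that uses neither tool and needs no
regularization. It consists of testing the Fisher information against a
primitive of the difference of two densities. The same primitive gives the
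free transportation cost inequality on $\bT$, with its constant improved
by a factor of two.
\end{abstract}

\maketitle

\section*{Introduction}

The logarithmic Sobolev inequality (LSI) of L.~Gross \cite{G} bounds
relative entropy by Fisher information, and the transportation cost
inequality (TCI) of M.~Talagrand \cite{Ta} bounds the squared Wasserstein
distance by relative entropy. On a Riemannian manifold both follow from a
curvature condition, by the work of D.~Bakry and M.~Emery \cite{BE} and of
F.~Otto and C.~Villani \cite{OV}. Their free analogs for measures on $\bR$
are due to D.~Voiculescu \cite{V5} and Ph.~Biane \cite{Bi} for the LSI, and
to Biane and Voiculescu \cite{BV} for the TCI.

The unit circle $\bT$ was treated by F.~Hiai, D.~Petz and Y.~Ueda. Write
$\tS_Q(\mu)$ and $F_Q(\mu)$ for the free entropy and the free Fisher
information of a probability measure $\mu$ relative to a potential $Q$
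(see \S1). Their main result \cite[Theorem 3.3]{HPU} is the free LSI
$$
\tS_Q(\mu)\le\frac1{1+2\rho}F_Q(\mu)\quad\text{for $\mu\in\cM(\bT)$},
$$
valid when $Q$ is $C^1$ and $Q(e^{ix})-\frac\rho2x^2$ is convex on $\bR$
for some $\rho>-1/2$. Their proof combines the Bakry--Emery theorem on
$\mathrm{SU}(n)$ with a large deviation principle and a smoothing argument.

Proofs without random matrices were found for measures on $\bR$ by
M.~Ledoux and I.~Popescu \cite{LP}, and for measures on $\bT$ by Popescu
\cite{Po}. The latter is the simplest earlier proof that we know of, and
the work closest to ours. It lifts two measures to intervals of length
$2\pi$ so that their means agree, develops a modified Wasserstein distance
from such lifts, and obtains the LSI from the convexity of the energy under
transport.

Our first aim is to show that no transport is needed. Let $p$ be the
density of $\mu$, let $q$ be that of the equilibrium measure $\mu_Q$, and
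let $U$ be a primitive of $p-q$. The function
$$
\Gamma(x)=\int_{-\pi}^{\pi}
\frac{(U(x)-U(x-t))^2}{4\sin^2(t/2)}\,\frac{dt}{2\pi}
$$
has mean $2\tS_Q(\mu)$. In \S2 we bound the mean of $(p+q)\Gamma$ from
above by integrating by parts, and the mean of $(p+q-1-2\rho)\Gamma$ from
below by using $\sin^2\le1$. The difference of the two bounds is the free
LSI, after completing a square. The argument applies directly to every
admissible $p$ and $Q$, so that no lifts, couplings or approximating
sequences appear. Beyond calculus and Parseval's formula, it uses only the
$L^2$ theory of the Hilbert transform.

Two ingredients are not new, and we include their short proofs. The
description of $q$ and its lower bound (Lemma \ref{L-eq}) are in
\cite[\S3]{Po} for $C^3$ potentials. The formula for $\Gamma$ (Lemma
\ref{L-Gamma}) is the identity behind the pointwise inequality of
A.~C\'ordoba and D.~C\'ordoba \cite{CC}. Passing to primitives is also a
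familiar device for the Dyson equation; see \cite{BP} for the circle. We
have not seen these ingredients combined into a proof of the free LSI.

Our second aim is the free TCI on $\bT$. Under the same convexity
hypothesis we prove in \S3 that
$$
W(\mu,\mu_Q)\le\sqrt{\frac1{1+2\rho}\tS_Q(\mu)}
\quad\text{for $\mu\in\cM(\bT)$}.
$$
The proofs in \cite[Theorem 5.1]{HPU}, \cite{HP} and \cite{Po} give
$2/(1+2\rho)$ in place of $1/(1+2\rho)$, and the improvement was
conjectured in \cite{Po}.

The last section, \S4, discusses the optimality of the constants and
measures on $\bR$. Nothing in it is needed for the two theorems.

\section{Preliminaries}

\subsection{Notations}
We regard functions on $\bT$ as $2\pi$-periodic functions on $\bR$, and
$\cM(\bT)$ denotes the Borel probability measures on $\bT$. Densities are
taken with respect to $dx/2\pi$, and we write
$$
\av f:=\int_0^{2\pi}f(x)\,\frac{dx}{2\pi},\qquad
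\hat f(n):=\av{fe^{-inx}},\qquad
\hat\mu(n):=\int_\bT e^{-inx}\,d\mu(x).
$$

\subsection{Hilbert transform}
We use the following classical fact (see \cite[Chapter III]{Ka}). For
$f\in L^2(\bT)$ the limit
$$
(Hf)(x):=\lim_{\eps\searrow0}\int_{\eps\le|t|\le\pi}
f(x-t)\cot\frac t2\,\frac{dt}{2\pi}
$$
exists for a.e.\ $x$, belongs to $L^2(\bT)$, and has Fourier coefficients
$-i\,\mathrm{sgn}(n)\hat f(n)$. Hence, for real $f,g\in L^2(\bT)$,
\begin{equation}\label{F-H}
\av{Hf}=0,\qquad H(Hf)=\av f-f,\qquad\av{f\,Hg}=-\av{g\,Hf}.
\end{equation}

\subsection{Free entropy for measures on $\bT$}
The {\it free entropy} of $\mu\in\cM(\bT)$ is
$\Sigma(\mu):=\iint\log|e^{ix}-e^{iy}|\,d\mu(x)\,d\mu(y)$. It has the
well-known expansion
\begin{equation}\label{F-Sigma}
-\Sigma(\mu)=\sum_{n\ge1}\frac{|\hat\mu(n)|^2}n\in[0,+\infty].
\end{equation}
To see this, note that for $0<r<1$
$$
\frac12\log r+\sum_{n\ge1}\frac{r^n\cos nt}n
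=-\frac12\log\Bigl(\frac{(1-r)^2}r+|1-e^{it}|^2\Bigr),
$$
which increases to $-\log|1-e^{it}|$ as $r\nearrow1$. Put $t=x-y$,
integrate, and apply monotone convergence.

For a real continuous function $Q$ on $\bT$ let
$E_Q(\mu):=-\Sigma(\mu)+\int Q\,d\mu$. The {\it relative free entropy} is
$$
\tS_Q(\mu):=E_Q(\mu)-\inf_{\nu\in\cM(\bT)}E_Q(\nu),
$$
and the minimizer of $E_Q$ is called the {\it equilibrium measure} $\mu_Q$.

\subsection{Free Fisher information for measures on $\bT$}
Let $Q$ be real and Lipschitz. If $\mu$ has a density $p\in L^3(\bT)$, its
{\it relative free Fisher information} is
$$
F_Q(\mu):=\int_\bT(Hp-Q')^2\,d\mu-\Bigl(\int_\bT Q'\,d\mu\Bigr)^2,
$$
and otherwise $F_Q(\mu):=+\infty$. Since $\av{p\,Hp}=0$ by \eqref{F-H},
this quantity is a variance:
\begin{equation}\label{F-var}
F_Q(\mu)=\av{(v-c)^2p},\quad
\text{where $v:=Hp-Q'$ and $c:=\av{vp}=-\av{Q'p}$}.
\end{equation}

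\subsection{The convexity hypothesis}
In \S2 and \S3 the real function $Q$ on $\bT$ is subject to the condition
\begin{equation}\label{F-conv}
Q(x)-\frac\rho2x^2\ \text{ is convex on $\bR$},\qquad\kappa:=1+2\rho>0.
\end{equation}
Such a $Q$ is Lipschitz. We let $Q'$ denote its right derivative, so that
$Q'(x)-\rho x$ is nondecreasing. As $Q'$ is periodic, this forces
$\rho\le0$.

\section{Free LSI for measures on $\bT$}

Two lemmas precede the theorem. The first identifies the equilibrium
measure.

\begin{lemma}\label{L-eq}
Assume \eqref{F-conv} and set $q:=1-HQ'\in L^2(\bT)$. Then
\begin{itemize}
\item[(i)] $\av q=1$, $Hq=Q'$ and $q\ge\kappa$ a.e.;
\item[(ii)] $\mu_Q$ has the density $q$, and for every $\mu\in\cM(\bT)$
$$
\tS_Q(\mu)=\sum_{n\ge1}\frac{|\hat\mu(n)-\hat q(n)|^2}n.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) The two equalities follow from \eqref{F-H}. For $0<t\le\pi$ we have
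$Q'(x+t)-Q'(x-t)\ge2\rho t$ and $0\le t\cot(t/2)\le2$. Since $\rho\le0$,
for a.e.\ $x$
\begin{equation}\label{F-q}
\begin{split}
q(x)-1&=\lim_{\eps\searrow0}\int_\eps^\pi
\bigl(Q'(x+t)-Q'(x-t)\bigr)\cot\frac t2\,\frac{dt}{2\pi}\\
&\ge\frac\rho\pi\int_0^\pi t\cot\frac t2\,dt\ge2\rho.
\end{split}
\end{equation}

(ii) We have $\hat Q(n)=-\hat q(n)/n$ for $n\ge1$, so the Fourier series of
$Q$ converges absolutely. Together with \eqref{F-Sigma} this gives
$$
E_Q(\mu)=\hat Q(0)+\sum_{n\ge1}
\frac{|\hat\mu(n)-\hat q(n)|^2-|\hat q(n)|^2}n.
$$
By (i), $q$ is a probability density. It therefore gives the unique
minimizer, and the formula follows.
\end{proof}

\begin{lemma}\label{L-Gamma}
Let $U$ be a real absolutely continuous function on $\bT$ with
$U'\in L^2(\bT)$. Then for a.e.\ $x$
$$
\Gamma(x):=\int_{-\pi}^\pi
\frac{(U(x)-U(x-t))^2}{4\sin^2(t/2)}\,\frac{dt}{2\pi}
=U(x)(HU')(x)-H(UU')(x).
$$
In particular, $\Gamma\in L^2(\bT)$.
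\end{lemma}

\begin{proof}
Put $D(t):=U(x)-U(x-t)$. The derivative of $-\frac12\cot(t/2)$ is
$1/(4\sin^2(t/2))$, so integration by parts gives
$$
\int_{\eps\le|t|\le\pi}\frac{D(t)^2}{4\sin^2(t/2)}\,dt
=\frac{D(\eps)^2+D(-\eps)^2}2\cot\frac\eps2
+\int_{\eps\le|t|\le\pi}D(t)U'(x-t)\cot\frac t2\,dt.
$$
By the Cauchy--Schwarz inequality,
$D(\pm\eps)^2\le\eps\int_{x-\eps}^{x+\eps}U'(y)^2\,dy=o(\eps)$.
Now let $\eps\searrow0$.
\end{proof}

\begin{thm}\label{T-LSI}
Let $Q$ be a real function on $\bT$ such that $Q(x)-\frac\rho2x^2$ is
convex on $\bR$ for some $\rho>-1/2$. Then
$$
\tS_Q(\mu)\le\frac1{1+2\rho}F_Q(\mu)\quad\text{for all $\mu\in\cM(\bT)$}.
$$
\end{thm}

This is \cite[Theorem 3.3]{HPU}, except that $Q$ need not be $C^1$. For
$Q\equiv0$ it reads $-\Sigma(\mu)\le F_0(\mu)$.

\begin{proof}[Proof of Theorem \ref{T-LSI}]
We may assume that $\mu$ has a density $p\in L^3(\bT)\subset L^2(\bT)$.
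Since $\av{p-q}=0$, there is a periodic $U$ with
$$
U'=p-q,\qquad\av{Up}=0.
$$
The derivatives $UU'$ and $U^2U'$ have mean zero, so
\begin{equation}\label{F-mom}
\av{Uq}=\av{Up}=0,\qquad\av{U^2q}=\av{U^2p}.
\end{equation}
Let $v,c$ be as in \eqref{F-var} and $\Gamma$ as in Lemma \ref{L-Gamma}.
By Lemma \ref{L-eq}\,(i) we have $HU'=v$ and $H(p+q)=v+2Q'$. By Lemma
\ref{L-Gamma}, Parseval's formula and Lemma \ref{L-eq}\,(ii),
\begin{equation}\label{F-mean}
\av\Gamma=\av{U\,HU'}=\sum_{n\ne0}\frac{|\hat p(n)-\hat q(n)|^2}{|n|}
=2\tS_Q(\mu).
\end{equation}

First we estimate from above. Lemma \ref{L-Gamma} and the antisymmetry of
$H$ give
\begin{equation}\label{F-up}
\begin{split}
\av{(p+q)\Gamma}&=\av{(p+q)Uv}+\av{U(p-q)(v+2Q')}\\
&=2\av{Uvp}+\av{(U^2)'Q'}\\
&\le2\av{Uvp}-\rho\av{U^2}.
\end{split}
\end{equation}
The last step is the Stieltjes integration by parts
$\int(U^2)'Q'\,dx=-\int U^2\,dQ'$ over a period, with $dQ'\ge\rho\,dx$.

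Next we estimate from below. Since $\sin^2\le1$,
$$
\Gamma(x)\ge\Gamma_0(x):=\frac14\int_0^{2\pi}(U(x)-U(y))^2\,\frac{dy}{2\pi}
=\frac14\bigl(U(x)^2-2U(x)\av U+\av{U^2}\bigr).
$$
The weight $p+q-\kappa$ is nonnegative by Lemma \ref{L-eq}\,(i). Hence
\eqref{F-mom} and $1-\kappa=-2\rho$ give
\begin{equation}\label{F-low}
\begin{split}
\av{(p+q-\kappa)\Gamma}&\ge\av{(p+q-\kappa)\Gamma_0}\\
&=\frac12\bigl(\av{U^2p}+\av{U^2}\bigr)
-\frac\kappa2\bigl(\av{U^2}-\av U^2\bigr)\\
&\ge\frac12\av{U^2p}-\rho\av{U^2}.
\end{split}
\end{equation}

Subtract \eqref{F-low} from \eqref{F-up} and divide by $2$. Using
\eqref{F-mean}, $\av{Up}=0$ and \eqref{F-var}, we obtain
$$
\kappa\tS_Q(\mu)\le\Bigl\langle\Bigl(U(v-c)-\frac14U^2\Bigr)p\Bigr\rangle
\le\av{(v-c)^2p}=F_Q(\mu).\qedhere
$$
\end{proof}

\section{Free TCI for measures on $\bT$}

Let $d$ be the angular distance on $\bT$. We normalize the {\it Wasserstein
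distance} as in \cite{HPU}:
$$
W(\mu,\nu)^2:=\inf_\gamma\iint\frac12d(\zeta,\eta)^2\,d\gamma(\zeta,\eta),
$$
where $\gamma$ runs over the probability measures on $\bT\times\bT$ with
marginals $\mu$ and $\nu$.

\begin{thm}\label{T-TCI}
Let $Q$ be a real function on $\bT$ such that $Q(x)-\frac\rho2x^2$ is
convex on $\bR$ for some $\rho>-1/2$. Then
$$
W(\mu,\mu_Q)\le\sqrt{\frac1{1+2\rho}\tS_Q(\mu)}
\quad\text{for all $\mu\in\cM(\bT)$}.
$$
\end{thm}

For $Q\equiv0$ this says that $W(\mu,dx/2\pi)^2\le-\Sigma(\mu)$.

The proof rests on a comparison of $W$ with a negative Sobolev norm. For
uniform $\nu$ the comparison is known (see \cite{Gr}), and related
estimates on manifolds are in \cite{Pe}.

\begin{lemma}\label{L-W}
Let $\mu,\nu\in\cM(\bT)$, and suppose that $\nu$ has a density bounded
below by a constant $\kappa>0$. Then
$$
W(\mu,\nu)^2\le\frac1\kappa\sum_{n\ge1}
\frac{|\hat\mu(n)-\hat\nu(n)|^2}{n^2}.
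$$
\end{lemma}

\begin{proof}
Let $M$ and $N$ be right-continuous distribution functions on $\bR$ of the
periodic extensions of $2\pi\mu$ and $2\pi\nu$. Both commute with
translation by $2\pi$, and $N$ is continuous with slope at least $\kappa$.
Choose the additive constants so that the periodic function $U:=M-N$ has
mean zero. Since $in\hat U(n)=\hat\mu(n)-\hat\nu(n)$, the sum in the lemma
equals $\frac12\av{U^2}$.

Put $X(s):=\inf\{x:M(x)\ge s\}$ and $Y:=N^{-1}$. If $s$ is uniform on
$[0,2\pi)$, then $e^{iX(s)}$ and $e^{iY(s)}$ have the laws $\mu$ and $\nu$.
Thus $W(\mu,\nu)^2\le\frac12\av{(X-Y)^2}$, and it suffices to prove
\begin{equation}\label{F-area}
\kappa\av{(X-Y)^2}\le\av{U^2}.
\end{equation}

Let $R$ be the set of $(x,s)\in\bR^2$ for which exactly one of $s\le M(x)$
and $s\le N(x)$ holds. Its section at $x$ is the interval between $N(x)$
and $M(x)$, and its section at $s$ is the interval between $Y(s)$ and
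$X(s)$. At every point of the plane,
$$
\kappa|Y(s)-x|\le|s-N(x)|.
$$
The set $R$ and both sides of this inequality are invariant under
translation by $(2\pi,2\pi)$. Integrate over $R$ modulo this translation,
using the fundamental domain $0\le s<2\pi$ on the left and $0\le x<2\pi$ on
the right. The result is
$\frac\kappa2\int_0^{2\pi}(X-Y)^2\,ds\le\frac12\int_0^{2\pi}U^2\,dx$, which
is \eqref{F-area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-TCI}]
By Lemma \ref{L-eq}\,(i), Lemma \ref{L-W} applies to $\nu=\mu_Q$ with
$\kappa=1+2\rho$. Now use $1/n^2\le1/n$ and Lemma \ref{L-eq}\,(ii).
\end{proof}

\section{Concluding remarks}

\subsection{The constant in the free LSI}
It was left open in \cite[\S6.2]{HPU} whether $1/(1+2\rho)$ is optimal. It
is not, for any $\rho$.

The last integral in \eqref{F-q} equals $2\pi\log2$, so
$q\ge m:=1+2\rho\log2$, as observed in \cite{Po}. Moreover,
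$\av{\Gamma_0}=\sum_{n\ge1}|\hat p(n)-\hat q(n)|^2/n^2\le\tS_Q(\mu)$. Hence
the first inequality in \eqref{F-low} discards at least
$(m-\kappa)\av{\Gamma-\Gamma_0}\ge(m-\kappa)\tS_Q(\mu)$. Keeping this term
yields
$$
\bigl(1+(1+\log2)\rho\bigr)\tS_Q(\mu)\le F_Q(\mu),
$$
which is stronger than Theorem \ref{T-LSI} when $\rho<0$.

When $\rho=0$, the potential is constant. Voiculescu's formula
$F_0(\mu)=\frac13(\av{p^3}-1)$ (\cite[Corollary 8.8]{V6}) and
\eqref{F-Sigma} then give
$$
F_0(\mu)=\frac13\av{(p-1)^2(p+2)}\ge\frac23\av{(p-1)^2}
\ge-\frac43\Sigma(\mu).
$$
On the other hand, the inequality $-\Sigma(\mu)\le\frac12F_0(\mu)$,
proposed in the introduction of \cite{Po}, fails. For
$p=1+2a\cos x-2a^2\cos2x$ with $0<a\le1/4$, one finds $F_0(\mu)=2a^2$ and
$-\Sigma(\mu)=a^2+a^4/2$. The best constant for $Q\equiv0$ thus lies in
$(1/2,3/4]$. We have not determined it.

\subsection{The constant in the free TCI}
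Theorem \ref{T-TCI} is sharp for $Q\equiv0$. Let $\mu$ have the density
$1+\eps\cos x$, so that $-\Sigma(\mu)=\eps^2/4$, and write
$W=W(\mu,dx/2\pi)$. Integrate the inequality
$\cos x-\cos y\le|\sin y|\,d+\frac12d^2$, where $d=d(e^{ix},e^{iy})$,
against an optimal coupling. The Cauchy--Schwarz inequality gives
$\eps/2\le W+W^2$, and therefore $W^2/(-\Sigma(\mu))\to1$ as
$\eps\searrow0$.

The conjecture in \cite{Po} concerns a larger distance $\mathcal W_2$. It
is the supremum of the quadratic Wasserstein distances on $\bR$ (without
the factor $\frac12$) between lifts of $\mu$ and $\nu$ to intervals of
length $2\pi$ that have equal means. Our proof covers this distance too.
Any two lifts have quantile functions $X(\,\cdot+s_0)$ and
$Y(\,\cdot+s_1)$ on $(0,2\pi)$ for some $s_0,s_1$. Computing the signed
area of $R$ in two ways gives $\av{X-Y}=-\av U=0$, so the means of the
lifts differ by $s_0-s_1$. Lifts with equal means are therefore at squared
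distance $\av{(X-Y)^2}$, and \eqref{F-area} gives
$$
\Bigl(\rho+\frac12\Bigr)\mathcal W_2(\mu,\mu_Q)^2\le\tS_Q(\mu),
$$
as conjectured.

\subsection{Measures on $\bR$}
Our method uses a positive lower bound for the equilibrium density, which
is not available on $\bR$. The remaining free TCI of \cite{HPU}, Theorem
4.5 there, has a short proof by McCann's displacement convexity \cite{Mc};
compare \cite{LP}. We recall it for completeness and claim no novelty.

Define $\Sigma$, $\tS_Q$ and $W$ on $\bR$ using the distance $|x-y|$. Let
$Q(x)-\frac\rho2x^2$ be convex with $\rho>0$, so that $\mu_Q$ exists and
has compact support \cite[Theorem I.1.3]{ST}. Let $\mu$ be compactly
supported, let $X$ and $Y$ be the quantile functions of $\mu$ and $\mu_Q$
on $(0,1)$, and let $\mu_t$ be the law of $tX+(1-t)Y$. Since $X$ and $Y$
are both nondecreasing, the convexity of $-\log$ and the hypothesis on $Q$
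give, for $0<t<1$,
$$
0\le\tS_Q(\mu_t)\le t\,\tS_Q(\mu)-\frac\rho2t(1-t)\int_0^1(X-Y)^2\,ds.
$$
Dividing by $t$ and letting $t\searrow0$, we get
$\rho W(\mu,\mu_Q)^2\le\tS_Q(\mu)$.

\end{document}
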